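\documentclass[11pt,twoside,a4paper]{amsart}
\title{Rokhlin actions of locally compact groups and self-absorbing $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Kh}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nh}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\Sh}{\mathcal{S}}
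\newcommand{\Th}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\Oinf}{\OO_{\infty}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\omax}{\otimes_{\max}}


\begin{document}

\begin{abstract}
Let $\D$ be any strongly self-absorbing $C^*$-algebra. We show that
$\D$-absorption passes from a unital separable $C^*$-algebra to its crossed
product by a countable discrete group, or by a Lie group, whenever the group
acts freely and amenably on the spectrum of a unital abelian algebra of central
sequences. No dimension bound and no residual finiteness is assumed. For general
locally compact groups, the only obstruction to equivariant $\D$-absorption of
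such an action lies in the compact subgroups. The method also applies to outer
actions on simple nuclear $C^*$-algebras, and to flows of finite Rokhlin
dimension without commuting towers.
\end{abstract}
\maketitle

\section{Introduction}

Toms and Winter (\cite{TW}) singled out the \emph{strongly self-absorbing}
$C^*$-algebras: these are the unital separable $\D\neq\C$ for which some
isomorphism $\D\to\D\otimes\D$ is a pointwise limit of unitary conjugates of the
first factor embedding. Examples are the Jiang--Su algebra $\Zh$, the UHF
algebras of infinite type, and the Cuntz algebras $\OO_2$ and $\Oinf$. Every
such $\D$ is simple and nuclear, and absorbs $\Zh$ (\cite{Wi}). It either has a
unique tracial state, in which case we call it \emph{finite}, or absorbs
$\Oinf$. A $C^*$-algebra $\A$ is \emph{$\D$-absorbing} if $\A\cong\A\otimes\D$.

Hirshberg and Winter (\cite{HW}) studied when this property passes to crossed
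products. They observed that it can be lost under actions of $\Z/2\Z$ and of
$\Z$, and proved that it is preserved by Rokhlin actions of compact groups, of
$\Z$ and of $\R$. Their theorem has been extended to actions of finite Rokhlin
dimension with commuting towers; see \cite{HWZ} for $\Z$ and finite groups,
\cite{GHS} for compact groups, \cite{HSWW} for flows, and \cite{SWZ,Sz4,CFW} for
residually finite and residually compact groups. In this theory one corrects a
central copy of $\D$ along towers which come from cocompact subgroups, and a
dimension bound controls the accumulated error. It therefore says nothing about
infinite simple groups, or about groups such as $\Z\wr\Z$, whose asymptotic
dimension is infinite. Quite different methods are available for simple nuclear
algebras: see \cite{Sz3,GS} for Kirchberg algebras, and \cite{O1,Ga} for the
recent proof that amenable actions of discrete groups on unital simple nuclear
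algebras preserve $\Zh$-absorption.

Each of the three Rokhlin properties in \cite{HW} provides an abelian algebra of
central sequences on whose spectrum the group acts freely. We say that an action
has the \emph{generalized Rokhlin property} if there is a unital invariant
abelian algebra of central sequences on whose spectrum the action is free and
amenable (Definition \ref{def Rokhlin}). For an amenable group only freeness is
required. Following Szab\'o (\cite{Sz1}), an action $\alpha$ on $\A$ is called
\emph{$\D$-absorbing} if it is cocycle conjugate to $\alpha\otimes\id_\D$. Both
the full and the reduced crossed product are then $\D$-absorbing. Our main
result is the following.

\begin{Thm}\label{main result}
Let $\A$ be a unital separable $C^*$-algebra, let $\D$ be strongly
self-absorbing, and let $\alpha:G\to\aut(\A)$ be a strongly continuous action of
a second countable locally compact group with the generalized Rokhlin property.
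\begin{enumerate}
\item If $G$ is discrete, or more generally a Lie group, and $\A$ is
$\D$-absorbing, then $\alpha$ is $\D$-absorbing. In particular,
$\A\times_\alpha G$ is $\D$-absorbing.
\item For arbitrary $G$, the action $\alpha$ is $\D$-absorbing if and only if
its restriction to every compact subgroup is $\D$-absorbing.
\end{enumerate}
\end{Thm}

Here $\A$ need not be simple or exact, $G$ need not be amenable, and $\D$ is not
assumed to satisfy the UCT. Part (1) fails for some compact groups which are not
Lie groups (Remark \ref{non-Lie}).

The proof also gives a statement in which no abelian algebra appears. It uses
the isometric shift-absorption of Gabe and Szab\'o (Definition \ref{def ISA}).
Throughout, we put $\D_0=\Zh$ if $\D$ is finite, and $\D_0=\Oinf$ otherwise.

\begin{Thm}\label{second result}
Let $\A$ and $\D$ be as above, and let $\alpha$ be a strongly continuous action
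of a second countable locally compact amenable group on $\A$. Suppose that
$\alpha$ is $\D_0$-absorbing and that $\alpha\otimes\id_{\Oinf}$ is
isometrically shift-absorbing. Then $\alpha$ is $\D$-absorbing if and only if
its restriction to every compact subgroup is $\D$-absorbing.
\end{Thm}

We deduce in Section \ref{sec applications} that outer actions of countable
torsion-free amenable groups on unital simple nuclear algebras preserve
$\D$-absorption, and that commuting towers are unnecessary in the theorem on
flows in \cite{HSWW}. Only that section depends on the preprints
\cite{O1,O2,Ga}.

The proof of Theorem \ref{main result} has three steps. First, the algebras
$\Zh$ and $\Oinf$ can be averaged over the group, with estimates which do not
depend on the number of towers (Section \ref{sec Rokhlin}). For $\Zh$ we use the
Jordan--Wigner transformation; sums of independent copies with the same
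normalization are used in the tracial setting in \cite{O1,Ga}. Second, for
finite $\D$, a $\Zh$-absorbing action absorbs $\D$ as soon as it does so after
tensoring with $\Oinf$ (Section \ref{sec Z}). This rests on the embedding
theorem of \cite{CGSTW}. Third, for $\Oinf$-absorbing actions the problem
becomes one in $K$-theory, and the work of Higson--Kasparov and Tu on the
Baum--Connes conjecture (\cite{HK,Tu}) reduces it to compact subgroups (Section
\ref{sec Oinf}). This reduction is what replaces the dimension bounds. Its
closest predecessor is the use of the same theorems, together with
classification, for actions on Kirchberg algebras in \cite{GS}.

\section{Central sequence embeddings and absorbing actions}

\begin{Not}
Groups are second countable and locally compact, and carry a left Haar measure.
A \emph{$G$-algebra} is a $C^*$-algebra with a strongly continuous action of
$G$. Tensor products carry the diagonal action, and $\D$, $\Zh$ and $\Oinf$
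carry the trivial one. We call a $G$-algebra $\D$-absorbing if its action is.

For a $G$-algebra $(\B,\beta)$, consider the bounded sequences $(b_n)$ for which
the maps $g\mapsto\beta_g(b_n)$ are equicontinuous. We write $\B_\infty$ for
their quotient by the null sequences; this is the algebra $\B_\infty^{(\beta)}$
of \cite{HW}. It is a $G$-algebra containing $\B$. Its fixed point algebra
$\B_\infty^G$ consists of the classes of bounded sequences with
$\|\beta_g(b_n)-b_n\|\to0$ uniformly on compact subsets of $G$.

From now on $(\A,\alpha)$ is a unital separable $G$-algebra, and
\[
\F=\A_\infty\cap\A' .
\]

A compact metrizable $G$-space $X$ is \emph{amenable} if there are
norm-continuous maps $x\mapsto\mu^n_x$ from $X$ to the probability measures in
$L^1(G)$, supported for each $n$ in one compact set, such that
$\|\mu^n_{hx}-h\mu^n_x\|\to0$ uniformly for $x\in X$ and $h$ in compact sets
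(see \cite{AD}).
\end{Not}

We use the following results of Szab\'o; see \cite[Section 3]{Sz1} and \cite{BS}
for (1), and \cite[Section 5]{Sz2} for (2). The regularity hypothesis of
\cite{Sz2} holds for the trivial action on $\D$, since $\D$ absorbs $\Zh$.

\begin{Thm}\label{Szabo}
Let $\B$ be a separable $G$-algebra.
\begin{enumerate}
\item $\B$ is $\D$-absorbing if and only if there is an equivariant
$*$-homomorphism $\B\otimes\D\to\B_\infty$ with $b\otimes1\mapsto b$. In
particular, $\alpha$ is $\D$-absorbing if and only if $\D$ embeds unitally into
$\F^G$.
\item If an invariant ideal of $\B$ and the corresponding quotient are
$\D$-absorbing, then so is $\B$.
\end{enumerate}
\end{Thm}

It is immediate from the definition that $\D$-absorption also passes to
countable direct sums, and to maximal tensor products with other separable
$G$-algebras. The next lemma collects the standard reindexing arguments
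(compare \cite{HW,BS}).

\begin{Lemma}\label{reindex}
Let $\Ch$ be a unital separable $G$-algebra, and let $\rho:\Ch\to\F$ be a unital
equivariant $*$-homomorphism.
\begin{enumerate}
\item Let $\Sh\subseteq(\Ch\omax\A)_\infty$ be a separable invariant
$C^*$-subalgebra which contains $\Ch\otimes1$ and commutes with $1\otimes\A$.
Then $\rho$ extends to an equivariant $*$-homomorphism $\Sh\to\F$.
\item If another unital separable $G$-algebra maps unitally and equivariantly to
$\F$, then it does so with image commuting with $\rho(\Ch)$.
\item If $\Ch\omax\A$ is $\D$-absorbing, then $\alpha$ is $\D$-absorbing.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Write $(\B,\beta)$ for $\Ch\omax\A$. Choose maps $\pi_k:\B\to\A$ such that
$b\mapsto(\pi_k(b))_k$ lifts the equivariant $*$-homomorphism
$c\otimes a\mapsto\rho(c)a$. Let $s^1,s^2,\dots$ be dense in
$C^*(\Sh,1\otimes\A)$ and include a dense subset of $\B$. Fix representatives
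$(s^i_n)_n$, constant when $s^i\in\B$. Enumerate the $*$-polynomials with
coefficients in $\mathbb Q[i]$, and let $(\Lambda_n)$ be an increasing sequence
of compact sets whose interiors cover $G$. There are $k_1<k_2<\cdots$ such that,
for $k\ge k_n$,
\begin{align*}
\|q(\pi_k(s^1_n),\pi_k(s^2_n),\dots)\|&\le\|q(s^1_n,s^2_n,\dots)\|+1/n,\\
\|\alpha_g(\pi_k(s^i_n))-\pi_k(s^j_n)\|&\le\|\beta_g(s^i_n)-s^j_n\|+1/n
\end{align*}
for the first $n$ polynomials $q$, all $i,j\le n$ and all $g\in\Lambda_n$.
Uniformity in $g$ follows from equicontinuity. Put $n(k)=n$ for
$k_n\le k<k_{n+1}$. By these inequalities, $s^i\mapsto(\pi_k(s^i_{n(k)}))_k$
extends to an equivariant $*$-homomorphism into $\A_\infty$. It agrees with
$\rho$ on $\Ch$ and with the identity on $\A$, so it maps $\Sh$ into $\F$.

(2) Passing to a subsequence defines a unital equivariant endomorphism of $\F$.
Since the sequences are central, a sufficiently sparse subsequence moves any
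given separable subalgebra into the commutant of $\rho(\Ch)$.

(3) Combine (1) with Theorem \ref{Szabo}(1).
\end{proof}

\section{Compact subgroups}

Suppose that $K\subseteq G$ is a compact subgroup and that $\alpha|_K$ is
$\D$-absorbing. By Theorem \ref{Szabo}, the Choi--Effros lifting theorem and
averaging over $K$, there are unital completely positive maps
\begin{equation}\label{iota}
\iota_n:\D\to\A^K
\end{equation}
which are asymptotically multiplicative and asymptotically central in $\A$. The
following is a version of the argument for compact groups in \cite{HW}.

\begin{Lemma}\label{induced}
Let $K$ be as above, and let $\B$ be a separable $G$-algebra with a
nondegenerate equivariant $*$-homomorphism from $C_0(G/K)$ to the centre of
$\M(\B)$; for instance, $\B$ may be induced from a $K$-algebra. Then the
$G$-algebra $\B\omax\A$ is $\D$-absorbing.
\end{Lemma}
\begin{proof}
The functions $\psi_n(d):gK\mapsto\alpha_g(\iota_n(d))$ in $C_b(G/K,\A)$ act as
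invariant multipliers of $\B\omax\A$, and commute with $\B\otimes1$. The maps
$\psi_n$ are asymptotically multiplicative. Their values asymptotically commute
with each $a\in\A$, uniformly on compact subsets of $G/K$, because
$\{\alpha_g^{-1}(a):g\in\Lambda\}$ is compact for compact $\Lambda$. Hence
$z\otimes d\mapsto(z\psi_n(d))_n$ is a $*$-homomorphism as in Theorem
\ref{Szabo}(1).
\end{proof}

The first case of the next corollary is essentially contained in \cite{GHS}, and
the second in \cite{HW}.

\begin{Cor}\label{compact}
Suppose that the $C^*$-algebra $\A$ is $\D$-absorbing, that $G$ is compact, and
that $C(X)$ maps unitally and equivariantly to $\F$ for a free compact
metrizable $G$-space $X$. If $G$ is a Lie group, or if $X=G$, then $\alpha$ is
$\D$-absorbing.
\end{Cor}
\begin{proof}
In both cases $X$ is covered by invariant open sets $U_1,\dots,U_r$ which admit
continuous equivariant maps to $G$; for Lie groups this is Gleason's theorem
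(\cite{Gl}). The $G$-algebra $C(X)\otimes\A$ has a finite composition series
with subquotients $C_0(U_i\setminus\bigcup_{j<i}U_j)\otimes\A$. These are
$\D$-absorbing by Lemma \ref{induced} with $K=\{e\}$. Now apply Theorem
\ref{Szabo}(2) and Lemma \ref{reindex}(3).
\end{proof}

\begin{Rmk}\label{non-Lie}
Freeness is not enough for arbitrary compact groups. By \cite[Section 4]{HRW},
there are vector bundles over compact spaces, of ranks $n_i\ge 2$, such that the
tensor product $\B$ of their endomorphism algebras is not $\Zh$-absorbing. The
group $G=\prod_iU(n_i)$ acts freely on the product $X$ of the frame bundles, and
by conjugation on $\bigotimes_iM_{n_i}$. The algebra
$C(X)\otimes\bigotimes_iM_{n_i}$ is $\Zh$-absorbing, but its crossed product is
Morita equivalent to its fixed point algebra, which is $\B$.
\end{Rmk}

\section{$\Oinf$-absorbing actions}\label{sec Oinf}

The following notion was introduced in \cite{GS}.

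\begin{Def}\label{def ISA}
The action $\alpha$ is \emph{isometrically shift-absorbing} if there is an
equivariant linear map $s:L^2(G)\to\F$ with
$s(\xi)^*s(\eta)=\langle\xi,\eta\rangle1$.
\end{Def}

This section is devoted to the following theorem.

\begin{Thm}\label{Oinf theorem}
Suppose that $\alpha$ is $\Oinf$-absorbing and isometrically shift-absorbing,
and that $C(X)$ maps unitally and equivariantly to $\F$ for some amenable
compact metrizable $G$-space $X$. If the restriction of $\alpha$ to every
compact subgroup is $\D$-absorbing, then $\alpha$ is $\D$-absorbing.
\end{Thm}

Two lemmas are needed first. Put $\Hh=L^2(G)\otimes\ell^2$, with the regular
representation on the first factor, let $\Kh$ be the $G$-algebra of compact
operators on $\Hh$, and let $\I=C(X)\otimes\Kh$. For a separable $G$-algebra
$\B$ we write
\[
\B^\flat=(\B\otimes\I)_\infty^G .
\]

\begin{Lemma}\label{functor}
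The functor $\B\mapsto\B^\flat$ preserves short exact sequences. If $\B$ is
$KK^G$-equivalent to $0$, then $K_0(\B^\flat)=0$.
\end{Lemma}
\begin{proof}
Since $\I$ is nuclear, the only issue in the first statement is surjectivity.
Let $(b_n)$ represent an element of $(\B/\J)^\flat$, and choose bounded lifts
$c_n\in C(X,\B\otimes\Kh)$. Write $\gamma$ for the action on $\B\otimes\Kh$, and
set
\[
c_n'(x)=\int_G\gamma_g(c_n(g^{-1}x))\,d\mu_x^{k(n)}(g).
\]
If $k(n)\to\infty$, then $(c_n')$ is asymptotically invariant, uniformly on
compact sets. If $k(n)$ grows slowly enough, the image of $(c_n')$ differs from
$(b_n)$ by a null sequence.

For the second statement we use the universal property of $KK^G$
(\cite[Section 6]{Me}): a functor from separable $G$-algebras to abelian groups
factors through $KK^G$ if it is split exact, stable and homotopy invariant. The
functor $K_0((\,\cdot\,)^\flat)$ is split exact by the first part.

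A sequence of equivariant isometries of $\Hh$ defines an isometry in
$\M(\B^\flat)$, so conjugation by it acts trivially on $K_0(\B^\flat)$.
Stability means that, for nonzero separable unitary representations
$H_1\subseteq H_2$, the inclusion $\B\otimes K(H_1)\to\B\otimes K(H_2)$ induces
an isomorphism. By Fell's absorption principle, $H_1\otimes\Hh$ and
$H_2\otimes\Hh$ are both equivalent to $\Hh$. The induced map is therefore
conjugation by an equivariant isometry of $\Hh$, and stability follows.

For homotopy invariance we use a subdivision trick familiar from controlled
$K$-theory. Let $(\varphi_t)_{t\in[0,1]}$ be a homotopy of equivariant
$*$-homomorphisms $\B\to\B_1$, and write $\varphi_t$ also for
$\varphi_t\otimes\id_\I$. A given class in $K_0(\B^\flat)$ comes from a
separable subalgebra $\Sh$. For each $n$ choose a partition
$0=t_0<\dots<t_N=1$, depending on $n$, and let
\[
\Psi_n=\varphi_{t_0}\oplus\dots\oplus\varphi_{t_{N-1}},\qquad
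\Psi_n'=\varphi_{t_1}\oplus\dots\oplus\varphi_{t_N}.
\]
The sums are formed with a fixed sequence of isometries of $\ell^2$ with
orthogonal ranges. These maps define $*$-homomorphisms
$\Psi,\Psi':\B^\flat\to\B_1^\flat$, which agree on $\Sh$ if the partitions are
fine enough. Moreover $\Psi\oplus\varphi_1^\flat$ and
$\varphi_0^\flat\oplus\Psi'$ are conjugate by a sequence of unitaries of
$\ell^2$. Hence $\varphi_0^\flat$ and $\varphi_1^\flat$ agree on the given
class.
\end{proof}

The second lemma uses two facts about the triangulated category $KK^G$.
\begin{itemize}
\item[(a)] If $X$ is amenable, then $C(X)$ lies in the smallest triangulated
subcategory which is closed under countable direct sums and contains all
algebras induced from compact subgroups. This is the theorem of
Higson--Kasparov and Tu (\cite{HK,Tu}), in the form given in
\cite[Sections 7 and 8]{MN}.
\item[(b)] Every element of $KK_1^G(\B_1,\B_2)$ is the class of an extension
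\[
0\to\B_2\otimes\Kh\to\Th\to\B_1\otimes\Kh\to0
\]
with an equivariant completely positive contractive section. Such an extension
defines an exact triangle, so that $\Th$ is, up to suspension, the cone of the
given element (\cite{Th,Me}, \cite[Section 2]{MN}).
\end{itemize}

\begin{Lemma}\label{resolution}
Suppose that the restriction of $\alpha$ to every compact subgroup is
$\D$-absorbing. There are a separable $G$-algebra $\E\supseteq\I$ and an
invariant ideal $\J$ of $\E$ such that
\begin{enumerate}
\item $\J\omax\A$ is $\D$-absorbing;
\item $\E/\J$ is $KK^G$-equivalent to $0$;
\item the inclusion $\I\to\I_\infty$ extends to an equivariant $*$-homomorphism
$\E\to\I_\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\mathfrak P$ be the class of separable $G$-algebras $\B$ for which
$\B\omax\A$ is $\D$-absorbing. It is closed under suspension, tensoring with
$\Kh$, countable direct sums and, by Theorem \ref{Szabo}(2), extensions. By (b),
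the algebras which are $KK^G$-equivalent to a member of $\mathfrak P$ form a
triangulated subcategory. By Lemma \ref{induced} and (a), this subcategory
contains $C(X)$. So there are $\B\in\mathfrak P$ and an invertible element of
$KK_1^G(\B,C(X))$. By (b) again, we obtain an extension
\[
0\to\I\to\Th\to\B\otimes\Kh\to0
\]
in which $\Th$ is $KK^G$-equivalent to $0$. Put
\[
\E=\bigl(C_0((0,1])\otimes\Th\bigr)\big/\bigl(C_0((0,1))\otimes\I\bigr),
\]
and identify $\I$ with the image of $C_0((0,1])\otimes\I$. Evaluation at $1$
maps $\E$ onto $\Th$, with kernel $\J\cong C_0((0,1))\otimes\B\otimes\Kh$. This
gives (1) and (2).

By \cite[Lemma 1.4]{Kas}, $\I$ has an approximate unit $(u_n)$ which is
quasicentral in $\Th$ and asymptotically invariant, uniformly on compact sets.
Then $f\otimes t\mapsto(f(u_n)t)_n$ is an equivariant $*$-homomorphism
$C_0((0,1])\otimes\Th\to\I_\infty$. It sends $f\otimes t$ to $f(1)t$ when
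$t\in\I$, so it induces the map in (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Oinf theorem}]
Let $t_1,t_2,\dots\in\F^G$ be isometries with orthogonal ranges, and extend $s$
to $\Hh$ by $s(\xi\otimes e_k)=t_ks(\xi)$. The algebra $C^*(s(\Hh))$ is a copy
of $\Oinf$, with a quasi-free action. It contains $\Kh$ as the closed span of
the elements $s(\xi)s(\eta)^*$. Thus the nuclear $G$-algebra
\[
\OO=C(X)\otimes C^*(s(\Hh))
\]
contains $\I$. By Lemma \ref{reindex}(2), there is a unital equivariant
$*$-homomorphism $\rho:\OO\to\F$. Define $v_n\in\OO$ by
$v_n(x)=s((\mu^n_x)^{1/2}\otimes e_1)$. Then $(v_n)$ is an isometry in
$\OO_\infty^G$, and $v_nv_n^*\in\I$.

Take $\E$ and $\J$ from Lemma \ref{resolution}. By part (3) of that lemma and
Lemma \ref{reindex}(1), $\rho|_\I$ extends to an equivariant $*$-homomorphism
$\rho_1:\E\to\F$. By part (1), there is an equivariant $*$-homomorphism
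\[
\Psi:(\J\omax\A)\otimes\D\to(\J\omax\A)_\infty
\]
fixing $\J\omax\A$. Factoring $b\in\J$ as a product of two elements, we see that
\[
(1\otimes a)\Psi(b\otimes1\otimes d)=\Psi(b\otimes a\otimes d)
=\Psi(b\otimes1\otimes d)(1\otimes a).
\]
Lemma \ref{reindex}(1), applied to the unitization of $\J$, therefore gives an
equivariant $*$-homomorphism $\rho_2:\J\otimes\D\to\F$ with
$\rho_2(b\otimes1)=\rho_1(b)$.

Let $\Ch\subseteq\F$ be generated by the images of $\rho$, $\rho_1$ and
$\rho_2$, and put $\Nh=(\Ch\otimes\OO)_\infty^G$. Tensoring $\rho_1$ and
$\rho_2$ with the inclusion $\I\subseteq\OO$, we obtain $*$-homomorphisms
\[
\psi_1:\E^\flat\to\Nh,\qquad\psi_2:\J^\flat\otimes\D\to\Nh,
\]
with $\psi_2(b\otimes1)=\psi_1(b)$ for $b\in\J^\flat$. Consider the projection
\[
p=(v_nv_n^*\otimes v_nv_n^*)_n\in\I^\flat\subseteq\E^\flat .
\]
Its image $\psi_1(p)$ is the range projection of the isometry
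$(\rho(v_n)\otimes v_n)_n\in\Nh$. By Lemma \ref{functor}, the map
$K_0(\J^\flat)\to K_0(\E^\flat)$ is surjective. If $z\in K_0(\J^\flat)$ is a
preimage of $[p]$, then
\begin{equation}\label{unit class}
(\psi_2)_*(z\otimes[1_\D])=[1_\Nh].
\end{equation}

Choose a separable subalgebra $\J_0\subseteq\J^\flat$ from which $z$ comes, and
regard $z$ as an element of $KK(\C,\J_0)$. Choose a unital separable subalgebra
$\Nh_0\subseteq\Nh$ which contains $\psi_2(\J_0\otimes\D)$ and in which
\eqref{unit class} holds. Composing $z\otimes\id_\D$ with $\psi_2$ gives an
element of $KK(\D,\Nh_0)$ which sends $[1]$ to $[1]$.

Since $\D$ is unital, separable, simple and nuclear, every element of
$KK(\D,\Nh_0)$ is induced by a full $*$-homomorphism
$\D\to\Nh_0\otimes\Oinf\otimes K(\ell^2)$ (\cite[Section 4.1]{Ph}; nuclearity of
$\Nh_0$ is not required). In our case the image of $1_\D$ is a full, properly
infinite projection with the same class as $1\otimes1\otimes e_{11}$. These two
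projections are therefore equivalent, and $\D$ embeds unitally into
$\Nh_0\otimes\Oinf$.

Finally, Lemma \ref{reindex} gives unital equivariant $*$-homomorphisms to $\F$
from $\Ch\otimes\OO$, then from $\Nh_0$, and then from $\Nh_0\otimes\Oinf$.
Hence $\D$ embeds unitally into $\F^G$.
\end{proof}

\section{$\Zh$-absorbing actions}\label{sec Z}

We next show that, for finite $\D$, nothing is lost by tensoring a
$\Zh$-absorbing action with $\Oinf$. No Rokhlin property or amenability is
needed here, and $G$ may be trivial.

\begin{Thm}\label{Z theorem}
Let $\D$ be finite. Then $\alpha$ is $\D$-absorbing if and only if $\alpha$ is
$\Zh$-absorbing and $\alpha\otimes\id_{\Oinf}$ is $\D$-absorbing.
\end{Thm}

The reason is the following property of the Jiang--Su algebra.

\begin{Lemma}\label{subalgebra}
Let $\D$ be finite. Then $\Zh$ has a unital $C^*$-subalgebra $\Rh$ which is an
extension of $\Oinf$ by an ideal of the form $\W\otimes\D$.
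\end{Lemma}
\begin{proof}
Let $\W$ be the Razak--Jacelon algebra (\cite{Ja}). It is separable, simple,
nuclear, nonunital and $KK$-equivalent to $0$. It has a unique tracial state and
continuous scale, so $\M(\W)/\W$ is simple and purely infinite by \cite{Li}. Let
$\Rh_0\subseteq\M(\W)$ be the preimage of a unital copy of $\Oinf$ in this
quotient, and put
\[
\Rh=\W\otimes\D+\Rh_0\otimes1\subseteq\Rh_0\otimes\D .
\]
This is a unital separable nuclear $C^*$-algebra with
$\Rh/(\W\otimes\D)\cong\Oinf$. Since $\W\otimes\D$ is $KK$-equivalent to $0$,
the quotient map is a $KK$-equivalence. Hence $\Rh$ satisfies the UCT, whether
or not $\D$ does, and $K_0(\Rh)=\Z[1]$ and $K_1(\Rh)=0$. The trace of $\W$
extends to a faithful tracial state on $\M(\W)$. Its tensor product with the
trace of $\D$ restricts to a faithful tracial state $\tau$ on $\Rh$.

We now use the following case of the existence theorem for embeddings in
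\cite{CGSTW}: a unital separable nuclear $C^*$-algebra which satisfies the UCT,
and which has a faithful tracial state taking only integer values on $K_0$,
embeds unitally into $\Zh$. It applies to $(\Rh,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Z theorem}]
The conditions are necessary because $\D\cong\D\otimes\Zh$. Suppose that they
hold, and give $\Rh$ the trivial action. The $G$-algebra $\Rh\otimes\A$ has the
$\D$-absorbing ideal $\W\otimes\D\otimes\A$, with $\D$-absorbing quotient
$\Oinf\otimes\A$. It is therefore $\D$-absorbing by Theorem \ref{Szabo}(2).
Since $\Rh\subseteq\Zh$ embeds unitally into $\F^G$, Lemma \ref{reindex}(3)
shows that $\alpha$ is $\D$-absorbing.
\end{proof}

\begin{Cor}\label{reduction}
Suppose that $\alpha$ is $\D_0$-absorbing, that $\alpha\otimes\id_{\Oinf}$ is
isometrically shift-absorbing, and that $C(X)$ maps unitally and equivariantly
to $\F$ for some amenable compact metrizable $G$-space $X$. Then $\alpha$ is
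$\D$-absorbing if and only if its restriction to every compact subgroup is.
\end{Cor}
\begin{proof}
A cocycle conjugacy restricts to subgroups, which gives one implication. For the
other, Theorem \ref{Oinf theorem} shows that $\alpha\otimes\id_{\Oinf}$ is
$\D$-absorbing. If $\D$ is finite, apply Theorem \ref{Z theorem}. Otherwise
$\alpha$ is cocycle conjugate to $\alpha\otimes\id_{\Oinf}$ by assumption.
\end{proof}

Theorem \ref{second result} is the case in which $X$ is a point.

\section{Rokhlin actions of locally compact groups}\label{sec Rokhlin}

\begin{Def}\label{def Rokhlin}
The action $\alpha$ has the \emph{generalized Rokhlin property} if there are a
free amenable compact metrizable $G$-space $X$ and a unital equivariant
$*$-homomorphism $C(X)\to\F$.
\end{Def}

For compact groups this is the $X$-Rokhlin property of \cite{GHS}, for some $X$.
By Lemma \ref{reindex}(2) it includes the three Rokhlin properties of \cite{HW}:
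take $X=G$ for a compact group, $X=\prod_n(\Z/n\Z\sqcup\Z/(n+1)\Z)$ for $\Z$,
and an irrational flow on $\T^2$ for $\R$. It also holds whenever $C(X)$ maps
unitally and equivariantly to the centre of $\A$.

We fix such a space $X$, and verify the hypotheses of Corollary \ref{reduction}.
Freeness will be used in the following form, which follows from compactness.
\begin{itemize}
\item[$(*)$] If $L\subseteq G$ is compact and $U$ is a neighbourhood of $e$,
then every point of $X$ has an open neighbourhood $V$ such that
$gV\cap V=\emptyset$ for all $g\in L\setminus U$.
\end{itemize}

\begin{Lemma}\label{shift}
The action $\alpha\otimes\id_{\Oinf}$ is isometrically shift-absorbing.
\end{Lemma}
\begin{proof}
Let $U$ and $L\supseteq U^2$ be compact symmetric neighbourhoods of $e$. Let
$(\phi_j)$ be a finite partition of unity on $X$ subordinate to sets as in
$(*)$. For $\delta>0$ put
\[
m_j(x)=\int_U\phi_j(g^{-1}x)\,dg,\qquad f_j=\frac{\phi_j}{(m_j+\delta)^{1/2}},
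\qquad k(x,h)=\sum_jf_j(x)f_j(h^{-1}x).
\]
Then $k\ge0$, and $k(x,h)=0$ for $h\in L\setminus U$. Suppose that $h\in U$ and
$\phi_j(x)\phi_j(h^{-1}x)>0$. By $(*)$, the set $\{g:\phi_j(g^{-1}x)>0\}$ has
the same intersection with $U$ as with $hU$, so $m_j(h^{-1}x)=m_j(x)$. Therefore
\[
\int_Uk(x,h)\,dh=\sum_j\phi_j(x)\frac{m_j(x)}{m_j(x)+\delta}.
\]
As $\delta\to0$ this increases to $1$, uniformly in $x$ by Dini's theorem.

Let $t_j$ be the generators of $\Oinf$. For $\xi\in C_c(G)$ define
$s(\xi)\in C(X,\Oinf)$ by
\[
s(\xi)(x)=\sum_j\Bigl(\int_G\xi(g)f_j(g^{-1}x)\,dg\Bigr)t_j .
\]
The map $s$ is linear and equivariant, and
\[
(s(\xi)^*s(\eta))(x)=\int_G\int_G\overline{\xi(g)}\,\eta(gh)\,k(g^{-1}x,h)\,dh\,dg .
\]
Let $L$ exhaust $G$, let $U$ shrink to $\{e\}$, and choose $\delta$ sufficiently
small at each step. For the resulting maps $s_n$, the last expression converges
uniformly to $\langle\xi,\eta\rangle$. Moreover
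$\|s_n(\xi)\|^2\le\|\xi\|_1\|\xi\|_\infty$ as soon as $L$ contains
$(\supp\xi)^{-1}\supp\xi$. Applied to differences of translates, this shows that
$(s_n(\xi))_n$ is equicontinuous. Thus $(s_n)$ extends to an equivariant map
$L^2(G)\to(C(X)\otimes\Oinf)_\infty$ which preserves inner products. Now apply
Lemma \ref{reindex} to the $\Oinf$-absorbing action $\alpha\otimes\id_{\Oinf}$.
\end{proof}

By the Gleason--Yamabe theorem, $G$ has an open subgroup $G_1$ with a compact
normal subgroup $K$ such that $G_1/K$ is a Lie group. We fix such a $K$; for a
Lie group one can take $K=\{e\}$.

\begin{Thm}\label{averaging}
If $\alpha|_K$ is $\D_0$-absorbing, then $\alpha$ is $\D_0$-absorbing.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main result}, assuming Theorem \ref{averaging}]
Since $\D$ absorbs $\D_0$, part (2) follows from Theorem \ref{averaging}, Lemma
\ref{shift} and Corollary \ref{reduction}. A compact subgroup of a Lie group is
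a Lie group, and it acts freely on $X$. Hence (1) follows from (2) and Corollary
\ref{compact}.
\end{proof}

The following lemma takes the place of Rokhlin towers in the proof of Theorem
\ref{averaging}. One may think of $p_j$ as the weight of the $j$-th tower, of
$\sigma_j$ as the position in that tower, and of $\theta_{ij}$ as recording
whether the $i$-th tower is close to the $j$-th. There is no bound on the number
of towers.

\begin{Lemma}\label{towers}
Let $Q\subseteq G$ be a compact set containing $e$, and let $\eps>0$. There are
$m\in\N$ and, for $1\le i,j\le m$, functions $p_j,\theta_{ij}\in C(X,[0,1])$,
compact sets $X_j\subseteq X$, and maps $\sigma_j:X\to G/K$ with relatively
compact range and continuous on a neighbourhood of $X_j$, such that for all
$x\in X$ and $h\in Q$:
\begin{enumerate}
\item $\sum_jp_j=1$, $p_j\le\eps$ and $\sum_j|p_j(hx)-p_j(x)|\le\eps$;
\item $p_i$ and $\theta_{ij}$ vanish outside $X_i$;
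\item $\sigma_i(hx)=h\sigma_i(x)$ whenever $hx\in X_i$;
\item if $I=\{j:p_j(x)+p_j(hx)>0\}$, then $\theta_{ij}(hx)=\theta_{ij}(x)$ for
all $j\in I$ and all $i$, and $\theta_{ij}(x)=1$ for all $i,j\in I$.
\end{enumerate}
\end{Lemma}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Theorem \ref{averaging}]
Fix $Q$ and $\eps$, and take the data of Lemma \ref{towers}. Call
$b\in C(X,\D_0^{\otimes m})$ \emph{admissible} if it is given as a finite sum of
terms $b_1\otimes\dots\otimes b_m$, where $b_i\in C(X,\D_0)$ is scalar-valued
outside $X_i$. We first explain how to move admissible functions into $C(X,\A)$.

Take maps $\D_0\to\A^K$ as in \eqref{iota}. By passing to subsequences $m$
times, we obtain such maps $\iota_{1,n},\dots,\iota_{m,n}$ with
\[
\|[\alpha_g(\iota_{i,n}(d)),\iota_{j,n}(d')]\|\to0\qquad(i<j;\ d,d'\in\D_0),
\]
uniformly for $g$ in compact sets. For admissible $b$, define
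\[
\hat b_n(x)=\sum\ \prod_{i=1}^m\alpha_{\sigma_i(x)}\bigl(\iota_{i,n}(b_i(x))\bigr),
\]
the sum being over the terms of $b$. This makes sense because $\iota_{i,n}$
takes values in $\A^K$. It is continuous in $x$, because the $i$-th factor is
scalar outside $X_i$.

For any sequence $(x_n)$ in $X$, the maps
$d\mapsto(\alpha_{\sigma_i(x_n)}(\iota_{i,n}(d)))_n$ combine to a unital
$*$-homomorphism
\[
\Phi:\D_0^{\otimes m}\to\bigl(\ell^\infty(\N,\A)/c_0(\N,\A)\bigr)\cap\A' .
\]
If $x_n\to x$ and $h_n\to h$ in $Q$, then by Lemma \ref{towers}(3),
\[
(\hat b_n(x_n))_n=\Phi(b(x)),\qquad
\bigl(\alpha_{h_n}^{-1}(\hat b_n(h_nx_n))\bigr)_n=\Phi(b(hx)).
\]
The same holds along any subsequence. By compactness of $X$ and $Q$, the
sequence $(\hat b_n)$ asymptotically commutes with $\A$, and
\begin{gather}
\limsup_n\ \sup_{h\in Q,\,x\in X}\|\alpha_h^{-1}(\hat b_n(hx))-\hat b_n(x)\|
\le\sup_{h\in Q,\,x\in X}\|b(hx)-b(x)\|,\label{transfer 1}\\
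\limsup_n\|q(\hat b_n,\hat b'_n,\dots)\|\le\|q(b,b',\dots)\|\label{transfer 2}
\end{gather}
for every $*$-polynomial $q$ and all admissible $b,b',\dots$.

In both cases below we use admissible functions of the form
\[
b^r=\sum_{j=1}^mp_j^{1/2}\,y_j^r ,
\]
where $y_j^r(x)$ depends on $x$ only through the numbers $\theta_{ij}(x)$. Given
$x\in X$ and $h\in Q$, let $I$ be as in Lemma \ref{towers}(4). We shall check
that
\begin{equation}\label{Hilbert}
\Bigl\|\sum_{j\in I}\lambda_jy_j^r(x)\Bigr\|^2\le\sum_{j\in I}\lambda_j^2
\qquad(\lambda_j\in\R).
\end{equation}
Since $y_j^r(hx)=y_j^r(x)$ for $j\in I$, this implies $\|b^r\|\le1$ and
\begin{equation}\label{invariance}
\|b^r(hx)-b^r(x)\|^2\le\sum_j\bigl(p_j(hx)^{1/2}-p_j(x)^{1/2}\bigr)^2\le\eps .
\end{equation}
Now let $Q$ exhaust $G$ and $\eps\to0$, and choose $n$ sufficiently large at
each step. By \eqref{transfer 1} and \eqref{invariance}, the functions
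$\hat b^r_n$ give elements of $(C(X)\otimes\A)_\infty^G\cap\A'$. Lemma
\ref{reindex}(1) maps them to elements $a_r\in\F^G$. By \eqref{transfer 2},
these satisfy the polynomial relations and norm inequalities which the $b^r$
satisfy in the limit. It remains to choose the $y_j^r$.

\smallskip
\noindent\emph{Case I: $\D_0=\Oinf$.} Identify each of the $m$ copies of $\D_0$
with $\Oinf^{\otimes m}$. Let $t_1^{ij},t_2^{ij}$ be isometries with orthogonal
ranges in the $j$-th factor of the $i$-th copy. For $r=1,2$ put
\[
y_j^r=t_r^{jj}\cdot\prod_{l>j}t_1^{jl}\cdot\prod_{i<j}
\Bigl(\theta_{ij}^{1/2}\,t_2^{ij}t_1^{ji}+(1-\theta_{ij})^{1/2}\,t_2^{ji}\Bigr).
\]
Expanding the product, we see from Lemma \ref{towers}(2) that $b^r$ is
admissible. The factors of $y_j^r(x)$ are isometries supported in disjoint sets
of tensor factors. If $i<j$ both lie in $I$, then $y_i^r(x)$ has the factor
$t_1^{ij}$, and $y_j^{r'}(x)$ has the factor $t_2^{ij}$. So the $y_j^r(x)$, for
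$j\in I$ and $r=1,2$, are isometries with mutually orthogonal ranges. This gives
\eqref{Hilbert}, and shows that $b^1,b^2$ are isometries with orthogonal ranges.
Hence so are $a_1,a_2$, and $\Oinf$ embeds unitally into $\F^G$.

\smallskip
\noindent\emph{Case II: $\D_0=\Zh$.} Write $\{y,z\}=yz+zy$. We claim that $\Zh$
contains a self-adjoint element $k$ and contractions $c_1,c_2,c_3$ with
\begin{equation}\label{fermions}
c_r^2=0,\qquad[k,c_r]=c_r,\qquad\sum_r\{c_r,c_r^*\}\ge1 .
\end{equation}
Let $u,v\in C([0,1])$ be monotone, with $u$ increasing from $0$ to $1$ on
$[0,\frac13]$ and $v$ increasing from $0$ to $1$ on $[\frac23,1]$, both constant
elsewhere. Choose $f_1,f_2\in C([0,1],[0,1])$, vanishing on $[\frac23,1]$ and on
$[0,\frac13]$ respectively, with $\max(f_1,f_2)=1$. In $C([0,1],M_6)$ set
\begin{gather*}
k=\mathrm{diag}(0,\ 1,\ 0,\ 1-v,\ u-v,\ 1+u-v),\\
c_1=f_1\cdot(e_{21}+e_{43}+e_{65}),\quad c_2=f_2\cdot(e_{21}+e_{64}),\quad
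c_3=f_2\cdot(e_{23}+e_{65}).
\end{gather*}
These satisfy \eqref{fermions}. Their values at $0$ lie in a unital copy of
$M_2$, and their values at $1$ in a unital copy of $M_3$; note that
$k(0)=(c_1c_1^*)(0)$ and $k(1)=(c_2c_2^*)(1)$. They thus lie in a copy of the
dimension drop algebra $Z_{2,3}$, which embeds unitally into $\Zh$. This proves
the claim.

Write $w(\theta)=\exp(\pi\sqrt{-1}\,\theta k)$, so that $w(0)=1$, while $w(1)$
and $w(1)^*$ anticommute with each $c_r$ and $c_r^*$. For $r=1,2,3$ put
\[
y_j^r=w(\theta_{1j})\otimes\dots\otimes w(\theta_{j-1,j})\otimes c_r\otimes1\otimes\dots\otimes1 .
\]
Again $b^r$ is admissible. Fix $x$ and suppress it from the notation. For
distinct $i,j\in I$, each of $y_i^r,(y_i^r)^*$ anticommutes with each of
$y_j^{r'},(y_j^{r'})^*$. Hence $y=\sum_{j\in I}\lambda_jy_j^r$ satisfies
\[
y^2=0,\qquad\{y,y^*\}=\sum_{j\in I}\lambda_j^2\,\{c_r,c_r^*\}^{(j)},
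\]
where $(j)$ indicates the tensor factor. Since $\{c_r,c_r^*\}\le1$, this gives
\eqref{Hilbert}. It also gives
\[
(b^r)^2=0,\qquad1\le\sum_r\{b^r,(b^r)^*\}\le3 .
\]
Let $b,b',b''$ be any three of the elements $b^r,(b^r)^*$, and let
$y_j,y_j',y_j''$ be the corresponding elements $y_j^r,(y_j^r)^*$. Then
$\{b,b'\}=\sum_jp_j\{y_j,y_j'\}$, and $\{y_j,y_j'\}$ commutes with $y_i''$ for
distinct $i,j\in I$. Consequently
\[
\|[\{b,b'\},b'']\|\le4\sum_jp_j^{3/2}\le4\eps^{1/2}.
\]

Let $\Ch=C^*(1,a_1,a_2,a_3)\subseteq\F^G$. By the last estimate, all
anticommutators of the six elements $a_r,a_r^*$ are central in $\Ch$. The image
of any irreducible representation of $\Ch$ therefore has dimension at most
$2^6$. Since $a_r^2=0$ and $\sum_r\{a_r,a_r^*\}\ge1$, the algebra $\Ch$ has no
characters. By a theorem of Dadarlat and Toms (\cite{DT}), the infinite tensor
power of a unital separable subhomogeneous algebra without characters is
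$\Zh$-absorbing. By Lemma \ref{reindex}(2), $\Ch^{\otimes\infty}$ maps unitally
to $\F^G$, and hence so does $\Zh$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{towers}]
By amenability, choose $\mu=\mu^n$ with $\|\mu_{hx}-h\mu_x\|\le\eps$ for
$h\in Q$ and $x\in X$. Let $\Lambda$ be a compact symmetric neighbourhood of $e$
which contains $Q$ and the supports of all the $\mu_x$.

The manifold $G/K$ has a $G$-invariant Riemannian metric, obtained by
translating a left invariant metric on $G_1/K$. By homogeneity and \cite{Kar},
there is a radius such that every probability measure supported in a ball of
that radius has a centre of mass. It lies in the ball, and depends continuously
and equivariantly on the measure. Fix a neighbourhood $U\subseteq\Lambda$ of $e$
whose image in $G/K$ lies well inside such a ball.

Let $V\subseteq X$ be an open set as in $(*)$, for $L=\Lambda^{20}$ and this
$U$. Choose $\psi\in C(X)_+$ with $V=\{\psi>0\}$. For $x\in\Lambda^9V$ put
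\[
S_x=\{g\in\Lambda^{11}:g^{-1}x\in V\}.
\]
If $x\in g_0V$ with $g_0\in\Lambda^r$ and $r\le9$, then $S_x$ is a neighbourhood
of $g_0$, and $(*)$ gives
\begin{equation}\label{support}
S_x\subseteq g_0U\subseteq\Lambda^{r+1}.
\end{equation}
Let $\nu_x$ be the probability measure on $S_x$ proportional to
$\psi(g^{-1}x)\,dg$. It depends norm-continuously on $x\in\Lambda^9V$. If
$h\in\Lambda$ and both $x$ and $hx$ lie in $\Lambda^9V$, then \eqref{support}
shows that $S_{hx}=hS_x$. Hence
\begin{equation}\label{covariance}
\nu_{hx}=h\nu_x .
\end{equation}

Cover $X$ by such sets $V_1,\dots,V_m$, with associated measures $\nu_{j,x}$.
Take a partition of unity $(\phi_j)$ with $\supp\phi_j\subseteq V_j$. Listing
each set several times and splitting its function into equal parts, we may
assume that $\phi_j\le\eps$. Choose $\chi_j,\omega_j\in C(X,[0,1])$ such that
\begin{align*}
&\chi_j=1\text{ on }\Lambda^5\supp\phi_j,&&\supp\chi_j\subseteq\Lambda^5V_j,\\
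&\omega_j=1\text{ on }\Lambda^2\supp\phi_j,&&\supp\omega_j\subseteq\Lambda^2V_j .
\end{align*}
Put $X_j=\Lambda^3\supp\chi_j\subseteq\Lambda^8V_j$, and define
\[
p_j(x)=\int_G\phi_j(g^{-1}x)\,d\mu_x(g),\qquad
\theta_{ij}(x)=\omega_j(x)\int_G\chi_i(g^{-1}x)\,d\nu_{j,x}(g).
\]
For $x\in\Lambda^9V_j$, let $\sigma_j(x)$ be the centre of mass of the image of
$\nu_{j,x}$ in $G/K$. Elsewhere let $\sigma_j(x)=eK$.

\smallskip
\noindent\underline{Condition (1)}: We have $\sum_j\phi_j=1$ and
$\phi_j\le\eps$. Moreover $p_j(hx)-p_j(x)$ is the integral of
$g\mapsto\phi_j(g^{-1}hx)$ against $\mu_{hx}-h\mu_x$.

\smallskip
\noindent\underline{Condition (2)}: If $p_i(x)>0$, then
$x\in\Lambda\supp\phi_i\subseteq X_i$. If $\theta_{ij}(x)>0$, then
$x\in\Lambda^2V_j$, so $\nu_{j,x}$ is supported in $\Lambda^3$ by
\eqref{support}. Hence $x\in\Lambda^3\supp\chi_i=X_i$.

\smallskip
\noindent\underline{Condition (3)}: If $hx\in X_i$, then $x$ and $hx$ lie in
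$\Lambda^9V_i$, and \eqref{covariance} applies.

\smallskip
\noindent\underline{Condition (4)}: For $j\in I$, both $x$ and $hx$ lie in
$\Lambda^2\supp\phi_j$, where $\omega_j=1$. So $\theta_{ij}(hx)=\theta_{ij}(x)$
by \eqref{covariance}. If also $i\in I$, then $g^{-1}x\in\Lambda^5\supp\phi_i$
for all $g\in\Lambda^3$, and therefore $\theta_{ij}(x)=1$.
\end{proof}

\section{Outer actions and flows}\label{sec applications}

We conclude with two applications of Theorem \ref{second result}. For Kirchberg
algebras the first one follows from \cite{GS}, and for $\D=\Zh$ it is the
theorem of \cite{O1,Ga}, which we use. Note that we do not assume strong
outerness, the UCT, or any condition on traces.

\begin{Cor}
Let $\A$ be unital, separable, simple, nuclear and $\D$-absorbing. Let $\alpha$
be an action of a countable discrete amenable group $G$ such that $\alpha_g$ is
outer for $g\ne e$. Then $\alpha$ is $\D$-absorbing if and only if its
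restriction to every finite subgroup is. In particular, if $G$ is torsion-free,
then $\A\times_\alpha G$ is $\D$-absorbing.
\end{Cor}
\begin{proof}
Every action of a countable amenable group on a unital separable simple nuclear
$\Zh$-absorbing algebra is $\Zh$-absorbing (\cite{O1}, \cite[Theorem A]{Ga}). If
$\D$ is not finite, then $\A$ is a Kirchberg algebra, and every such action is
$\Oinf$-absorbing (\cite{Sz3}). Finally, $\alpha\otimes\id_{\Oinf}$ is a
pointwise outer action on a Kirchberg algebra, and such actions of discrete
groups are isometrically shift-absorbing (\cite[Section 3]{GS}).
\end{proof}

Recall from \cite{HSWW} that a flow $\alpha$ has \emph{Rokhlin dimension at most
$d$} if for every $p\in\R$ there are normal contractions $x_0,\dots,x_d\in\F$
with $\sum_jx_j^*x_j=1$ and $\alpha_t(x_j)=e^{ipt}x_j$. Permanence of
$\D$-absorption was proved there under the further assumption that the $x_j$
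commute. To remove it we use a result of OpenAI, stated in
\cite[Section 1]{O2} and proved in a companion manuscript cited there: if a
unital $C^*$-algebra has no characters, then $Z_{2,3}$ maps unitally into one of
its finite maximal tensor powers.

\begin{Cor}
Every flow of finite Rokhlin dimension on a unital separable $\D$-absorbing
$C^*$-algebra is $\D$-absorbing, and so is its crossed product.
\end{Cor}
\begin{proof}
We check the two hypotheses of Theorem \ref{second result}. For each rational
$p$, the element $v_p=\sum_jx_j\otimes t_j$ is an isometry in the central
sequence algebra of $\A\otimes\Oinf$, and the flow multiplies it by $e^{ipt}$.
Using disjoint sets of generators $t_j$ of $\Oinf$ for different $p$, we make
their ranges orthogonal. For a Schwartz function $\xi$, put
$\hat\xi(p)=(2\pi)^{-1/2}\int\xi(t)e^{ipt}\,dt$ and
\[
s_n(\xi)=n^{-1/2}\sum_{|l|\le n^2}\hat\xi(l/n)\,v_{l/n}.
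\]
The maps $s_n$ are equivariant, and the sequences $(s_n(\xi))_n$ are
equicontinuous. By Plancherel's theorem,
$s_n(\xi)^*s_n(\eta)\to\langle\xi,\eta\rangle1$. By Lemma \ref{reindex}(1),
$\alpha\otimes\id_{\Oinf}$ is isometrically shift-absorbing.

By \cite[Lemma 5.4]{HW}, if $\R$ rotates $\T$ with a suitable large period,
there are completely positive contractions $\beta:\D_0\to C(\T,\A)$ which are
unital, multiplicative, invariant and commute with $\A$, all up to a prescribed
tolerance on prescribed compact sets. Each $x_j$ of the corresponding frequency
defines an equivariant $*$-homomorphism
$C_0((0,1]\times\T)\otimes\A\to\A_\infty$. Apply it to the functions
$(r,z)\mapsto r^2\beta(c)(z)$, for $c\in\D_0$, and let the tolerance tend to
$0$. After reindexing we obtain order zero maps
$\varphi_0,\dots,\varphi_d:\D_0\to\F^G$ with $\sum_j\varphi_j(1)=1$.

The algebra $\Ch$ generated by their images has no characters, since $\D_0$ has
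none. By the result just quoted and Lemma \ref{reindex}(2), $Z_{2,3}$ maps
unitally to $\F^G$. By \cite{DT} and the same lemma, so do $\Zh$ and
$\Ch\otimes\Zh$. This suffices if $\D_0=\Zh$.

If $\D_0=\Oinf$, then $2[\varphi_j(1)]\le[\varphi_j(1)]$ in the Cuntz semigroup
of $\Ch\otimes\Zh$. Hence $N[1]\le(d+1)[1]$ for every $N$. That semigroup is
almost unperforated (\cite{Ro}), so $2[1]\le[1]$. Thus $\Oinf$ embeds unitally
into $\Ch\otimes\Zh$, and hence into $\F^G$.
\end{proof}

\end{document}
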